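\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
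\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Counting rings of integers]{An elementary count of rings of
integers as Galois modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Agboola's theorem on the equidistribution of
tame abelian extensions of a number field amongst the realisable
Galois module classes. It uses no description of the set of realisable
classes, no $L$-functions and no Tauberian theorem. It also allows
tame ramification at primes dividing the degree.
\end{abstract}

\maketitle

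\section{Introduction}

Let $K$ be a number field, and let $G$ be a non-trivial finite abelian
group. The ring of integers $O_h$ of a tame Galois $G$-algebra $K_h/K$
is an invertible $O_KG$-module, by a theorem of Noether. Its
isomorphism class $(O_h)$ is thus an element of the finite group
$\Cl(O_KG)$. The classes that occur in this way are called
\textit{realisable}, and they form a subset $\cR(O_KG)$ of
$\Cl(O_KG)$.

\begin{question} \label{Q:main}
When the tame $G$-extensions of $K$ are ordered by some measure of
their ramification, do all realisable classes occur equally often?
\end{question}

The first answer was given by K. Foster \cite{Fo}. Let
$N_{\disc}(c,X)$ count the tame $G$-extensions of class $c$ whose
absolute discriminant $\disc(K_h/\bQ)$ is at most $X$.

\begin{Thm}[Foster] \label{T:A}
Let $G$ be an elementary abelian $l$-group, and define $Y$ by
$X=Y^{\phi(|G|)}\disc(K/\bQ)^{|G|}$. There are a constant $\beta>0$
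and an integer $d\geq1$ such that, for all $c\in\cR(O_KG)$,
\[
N_{\disc}(c,X)\sim\beta\cdot Y(\log Y)^{d-1}\qquad(X\to\infty).
\]
\end{Thm}

A. Agboola \cite{Ag} treated arbitrary abelian groups. He introduced a
family of orderings, indexed by \textit{weights}, and proved a general
equidistribution theorem for them \cite[Theorem 8.1]{Ag}. It contains
both Theorem \ref{T:A} and the following result. Let $N_{\cD}(c,X)$
count the $G$-extensions of class $c$ which are unramified at the
primes dividing $|G|$, and for which the product of the ramified
primes has norm at most $X$.

\begin{Thm}[Agboola] \label{T:B}
There are a constant $\beta_1>0$ and an integer $d\geq1$ such that,
for all $c\in\cR(O_KG)$,
\[
N_{\cD}(c,X)\sim\beta_1\cdot X(\log X)^{d-1}\qquad(X\to\infty).
\]
\end{Thm}

The proof in \cite{Ag} has two stages. McCulloh's idelic
characterisation of $\cR(O_KG)$ \cite{Mc} is first used to turn the
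problem into one about squarefree ideals. These are then counted by
comparing Euler products with products of Hecke $L$-functions,
locating their poles, and applying the Delange--Ikehara theorem.

The purpose of this paper is to give a simpler proof of Agboola's
general theorem (see Theorem \ref{T:main}). In the first stage, we do
not need to know which classes are realisable, because a realisable
class comes with an extension $K_{h_0}$ that realises it. We place all
the modules $O_h$ in one group algebra, where an isomorphism
$O_{h_0}\simeq O_h$ is multiplication by a single element, and we
determine which elements occur. No ideles are involved. In the second
stage, we count all ideals, and then pass to the squarefree ones by
dominated convergence. Apart from basic ramification theory, the only
arithmetic results quoted are Hermite's finiteness theorem and Weber's
count of the ideals in a ray class. The argument also shows that
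Theorem \ref{T:B} remains true when the primes dividing $|G|$ are
allowed to ramify tamely, an extension suggested in
\cite[Section 10]{Ag}.

The paper is arranged as follows. Section \ref{S:res} describes $O_h$
locally. In Section \ref{S:count} we find how many extensions have a
given class and given ramification, and in Section \ref{S:asymp} we
count the possible ramification data. The main theorem is proved in
Section \ref{S:equi}, and Theorems \ref{T:A} and \ref{T:B} are deduced
from it. Section \ref{S:field} passes from algebras to fields.
\medskip

\noindent{\bf Acknowledgements.}
The use of resolvends comes from McCulloh's work. Lemmas \ref{L:local}
and \ref{L:ray} are versions of \cite[Theorem 5.6 and Proposition
6.9]{Mc}, for which we give short direct proofs. The plan of counting
squarefree ideals in the cosets of a congruence subgroup is due to
Foster and Agboola. The convolution in Section \ref{S:asymp} is the
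classical device for counting squarefree integers. In a similar
spirit, Lynch \cite{Ly} has used lattice point counts and
inclusion--exclusion to study Steinitz classes of Kummer extensions of
prime degree.
\medskip

\noindent{\bf Notation and conventions.}
We write $K^c$ for the algebraic closure of $K$ in $\bC$, and $\mu_m$
for the group of $m$-th roots of unity. The group
$\Omega:=\Gal(K^c/K)$ acts on $K^cG$ through the coefficients. As in
\cite{Ag}, the $G$-extensions $K_h/K$ are indexed by the continuous
homomorphisms $h\in\Hom(\Omega,G)$. The absolute norm of an ideal is
denoted by $\bN$.
\smallskip

The letter $v$ denotes a finite prime of $K$, and $w$ a finite place
of $K^c$, with valuation ring $A_w\subseteq K^c$ and inertia group
$I_w\subseteq\Omega$. We choose a uniformiser $\pi_w\in K$ at the prime
below $w$, together with roots $\pi_w^{1/m}$, and we view $w$ as a
valuation with $w(\pi_w)=1$. Ramification always refers to finite
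places.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolvends of tame extensions} \label{S:res}

\subsection{Resolvends}
The algebra $K_h$ consists of the functions $a:G\to K^c$ such that
$\omega(a(g))=a(h(\omega)g)$ for all $\omega\in\Omega$ and $g\in G$.
The map $a\mapsto\sum_ga(g)g^{-1}$ gives an identification of
$KG$-modules
\begin{equation} \label{E:Kh}
K_h=\{x\in K^cG\mid\omega(x)=x\,h(\omega)\text{ for all }
\omega\in\Omega\},
\end{equation}
and $K^c\otimes_KK_h=K^cG$ by Galois descent. An element of $K_h$ lies
in $O_h$ exactly when its coefficients are algebraic integers. From
now on, all products are taken in the group algebra.

By a \textit{resolvend} we mean an element $r\in(K^cG)^\times$ such
that $h_r(\omega):=\omega(r)/r$ lies in $G$ for all $\omega\in\Omega$.
The resolvends form a group, and $r\mapsto h_r$ is a homomorphism from
this group to $\Hom(\Omega,G)$. By \eqref{E:Kh}, we have
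$rK_h=K_{hh_r}$.

\subsection{Stickelberger factors}
Let $S$ be the finite set of all injective homomorphisms
$t:\mu_m\to G$ with $m\geq2$. Put $|t|:=m$ and $K(t):=K(\mu_m)$. The
group $\Omega$ acts on $S$ by $\omega t:=t\circ\omega^{-1}$, and the
stabiliser of $t$ is $\Gal(K^c/K(t))$. Let $T$ be a set of orbit
representatives.

For $t\in S$ with $|t|=m$, and $y\in(K^c)^\times$, set
\[
e_{t,j}:=\frac1m\sum_{\zeta\in\mu_m}\zeta^{-j}t(\zeta),\qquad
\vartheta_t(y):=\sum_{j=0}^{m-1}y^je_{t,j}.
\]
The elements $e_{t,0},\dots,e_{t,m-1}$ are orthogonal idempotents with
sum $1$. They satisfy $t(\zeta)e_{t,j}=\zeta^je_{t,j}$ and
$\omega(e_{t,j})=e_{\omega t,j}$. Hence
$\vartheta_t:(K^c)^\times\to(K^cG)^\times$ is a homomorphism, and
\begin{equation} \label{E:theta}
\vartheta_t|_{\mu_m}=t,\qquad
\omega(\vartheta_t(y))=\vartheta_{\omega t}(\omega y).
\end{equation}

Let $\cI$ be the group of tuples $\fa=(\fa_t)_{t\in T}$, where $\fa_t$
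is a fractional ideal of $K(t)$ prime to $|t|$. We extend each tuple
to $S$ by the rule $\fa_{\omega t}=\omega(\fa_t)$. Since $K(t)/K$ is
unramified away from $|t|$, the numbers $w(\fa_t)$ are integers. We
may therefore define homomorphisms
\[
\Theta_w:\cI\to(K^cG)^\times;\qquad
\fa\mapsto\prod_{t\in S}\vartheta_t(\pi_w^{1/|t|})^{w(\fa_t)}.
\]

\subsection{Ramification types}
The group $\cI$ is free abelian on the prime ideals of its components;
we call these the \textit{primes} of $\cI$. Let $\fF\subseteq\cI$ be
the set of products of primes that have degree one over $K$ and lie
over distinct primes of $K$. If $w\mid v$, then a prime factor of
$\fa$ over $v$ contributes its residue degree over $K$ to
$\sum_{t\in S}w(\fa_t)$. Thus an integral element $\ff$ of $\cI$ lies
in $\fF$ if and only if $\sum_{t\in S}w(\ff_t)\leq1$ for every $w$.

For $\ff\in\fF$, it follows that either $\Theta_w(\ff)=1$, or
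$\Theta_w(\ff)=\vartheta_t(\pi_w^{1/m})$ for the unique $t\in S$ with
$w\mid\ff_t$, where $m=|t|$. In the second case $w\nmid m$, so $I_w$
fixes $t$, and \eqref{E:theta} gives
\begin{equation} \label{E:inertia}
\sigma(\Theta_w(\ff))/\Theta_w(\ff)
=t\bigl(\sigma(\pi_w^{1/m})/\pi_w^{1/m}\bigr)\in G
\qquad(\sigma\in I_w).
\end{equation}

\begin{definition}
We say that $h$ has \textit{type} $\ff\in\fF$ if
$\sigma(\Theta_w(\ff))=\Theta_w(\ff)h(\sigma)$ for all $w$ and all
$\sigma\in I_w$.
\end{definition}

\begin{lemma} \label{L:type}
The extension $K_h/K$ is tame if and only if $h$ has a type $\ff$, and
this type is then unique. The ramification index at $w$ is $|t|$ if
$w\mid\ff_t$ for some $t\in S$, and is $1$ otherwise.
\end{lemma}

\begin{proof}
For $w\nmid m$, the tame character
$\sigma\mapsto\sigma(\pi_w^{1/m})/\pi_w^{1/m}$ is independent of all
choices, and identifies $\mu_m$ with the unique quotient of $I_w$ of
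order $m$. By \eqref{E:inertia}, an extension having a type is
therefore tame, with the stated ramification indices.

Conversely, let $K_h/K$ be tame. At each ramified $w$, there is a
unique $t_w\in S$, with $w\nmid|t_w|$, such that $h|_{I_w}$ is the
tame character of order $|t_w|$ followed by $t_w$. As $G$ is abelian,
we have $h(\omega\sigma\omega^{-1})=h(\sigma)$, whence
$t_{\omega w}=\omega t_w$. So the places with $t_w=t$ are those
dividing a squarefree ideal $\ff_t$ of $K(t)$, and
$\ff_{\omega t}=\omega(\ff_t)$. The tuple $(\ff_t)$ lies in $\fF$, and
by \eqref{E:inertia} it is the unique type of $h$.
\end{proof}

\begin{lemma} \label{L:local}
If $h$ has type $\ff$, then the $A_w$-span of $O_h$ is
$\Theta_w(\ff)A_wG$ for every $w$. Consequently
\begin{equation} \label{E:Oh}
O_h=K_h\cap\bigcap_w\Theta_w(\ff)A_wG.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\Theta_w(\ff)$. Let $L$ be the fixed field of $I_w$. Then
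$B:=A_w\cap L$ is a discrete valuation ring with uniformiser $\pi_w$,
whose integral closure in $K^c$ is $A_w$. Applying \eqref{E:Kh} over
$L$ gives $L\otimes_KK_h=\theta\cdot LG$. Integral closure commutes
with localisation and with unramified base change, so
$B\otimes_{O_K}O_h$ is the integral closure of $B$ in $L\otimes_KK_h$.
In other words,
\[
B\cdot O_h=\theta\cdot LG\cap A_wG.
\]

We claim that the right-hand side is $\theta\cdot BG$. This is clear
if $\theta=1$. Otherwise $\theta=\sum_{j=0}^{m-1}\pi_w^{j/m}e_{t,j}$
with $w\nmid m$, and so each $e_{t,j}$ lies in $BG$. Let $z\in LG$.
Then $\theta z\in A_wG$ if and only if $\pi_w^{j/m}e_{t,j}z\in A_wG$
for all $j$. As $w(L^\times)=\bZ$ and $0\leq j/m<1$, this holds if and
only if $e_{t,j}z\in BG$ for all $j$, that is, if and only if
$z\in BG$. This proves the claim, and with it the first assertion.

The right-hand side of \eqref{E:Oh} therefore contains $O_h$. Its
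elements have integral coefficients, so it is equal to $O_h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A counting problem for ideals} \label{S:count}

In this section we show that the extensions of a given class are
spread evenly over the elements of $\fF$ in one coset of a congruence
subgroup of $\cI$.

\begin{definition}
A resolvend $r$ \textit{generates} $\fa\in\cI$ if
$rA_wG=\Theta_w(\fa)A_wG$ for all $w$. We write $\cP$ for the subgroup
of $\cI$ consisting of the elements that have a generator, and $U$ for
the group of all $h_r$ such that $r$ generates $1$.
\end{definition}

\begin{proposition} \label{P:fibre}
The group $U$ is finite. Suppose that $h_0$ has type $\ff_0$, and let
$\ff\in\fF$. The number of $h$ of type $\ff$ with $(O_h)=(O_{h_0})$ is
$|U|$ if $\ff\in\ff_0\cP$, and is $0$ otherwise.
\end{proposition}

\begin{proof}
We show that the $h$ in question are precisely the products $h_0h_r$,
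where $r$ generates $\ff\ff_0^{-1}$.

Suppose that $h$ has type $\ff$ and that $O_{h_0}\simeq O_h$. The
isomorphism extends to a $K^cG$-linear automorphism of $K^cG$, so it
is multiplication by a unit $r$. For $x\in O_{h_0}$ we have
$\omega(r)\,x\,h_0(\omega)=r\,x\,h(\omega)$, by \eqref{E:Kh}. These
$x$ span $K^cG$, so $r$ is a resolvend and $h=h_0h_r$. Taking
$A_w$-spans in $O_h=rO_{h_0}$, we see from Lemma \ref{L:local} that
$r$ generates $\ff\ff_0^{-1}$.

Conversely, let $r$ generate $\ff\ff_0^{-1}$, and put $h=h_0h_r$. For
each $w$ we have $r\Theta_w(\ff_0)=u\Theta_w(\ff)$ with
$u\in(A_wG)^\times$. If $\sigma\in I_w$, then
\[
h(\sigma)=\frac{\sigma(u)}{u}\cdot
\frac{\sigma(\Theta_w(\ff))}{\Theta_w(\ff)},
\]
and so $\sigma(u)/u\in G$, by \eqref{E:inertia}. But $\sigma$ acts
trivially on the residue field $k_w$ of $A_w$, so $\sigma(u)/u$ has
image $1$ in $k_wG$. Since $G$ embeds in $k_wG$, we get $\sigma(u)=u$.
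Hence $h$ has type $\ff$. Now $K_h=rK_{h_0}$, and \eqref{E:Oh} gives
$O_h=rO_{h_0}$.

The generators of $\ff\ff_0^{-1}$, if there are any, form a coset of
the group of generators of $1$. The corresponding $h$ thus form a
coset of $U$. Finally, the case $h_0=1$, $\ff=1$ shows that $U$
consists of the unramified $h$ for which $O_h$ is free over $O_KG$. It
is finite, because by Hermite's theorem $K$ has only finitely many
unramified extensions of bounded degree.
\end{proof}

Let $\cQ\subseteq\cI$ be the group of tuples of principal ideals
$x_tO_{K(t)}$ with $x_t\equiv1\pmod{|t|^2}$ in the multiplicative
sense. Then $\cI/\cQ$ is the product over $t\in T$ of the ray class
groups of $K(t)$ modulo $|t|^2$.

\begin{lemma} \label{L:ray}
We have $\cQ\subseteq\cP$. In particular, $\cI/\cP$ is finite.
\end{lemma}

\begin{proof}
Let $(x_t)_{t\in T}$ be as above, and set $x_{\omega t}=\omega(x_t)$.
For each $t\in S$, choose $y_t$ with $y_t^{|t|}=x_t$, and put
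\[
r:=\prod_{t\in S}\vartheta_t(y_t).
\]
As $\omega(y_t)/y_{\omega t}\in\mu_{|t|}$, \eqref{E:theta} shows that
$\omega$ permutes the factors up to elements of $G$. So $r$ is a
resolvend. To see that it generates $(x_tO_{K(t)})_t$, fix $t$ and
$w$, and put $m=|t|$ and $y=y_t(\pi_w^{1/m})^{-w(x_t)}\in A_w^\times$.
It is enough to show that $\vartheta_t(y^{\pm1})\in A_wG$.

If $w\nmid m$, this holds because $e_{t,j}\in A_wG$. If $w\mid m$,
then $y^m=x_t$. Multiplying $y$ by an element of $\mu_m$ changes
$\vartheta_t(y)$ by an element of $G$, so we may assume that
$w(y-1)\geq w(y-\zeta)$ for all $\zeta\in\mu_m$. Then
$w(y-\zeta)\leq w(1-\zeta)$, and hence
\[
2w(m)\leq w(y^m-1)\leq w(y-1)+\sum_{\zeta\neq1}w(1-\zeta)
=w(y-1)+w(m).
\]
Thus $y\equiv1\pmod{mA_w}$, and so
$\vartheta_t(y^{\pm1})=1+\sum_j(y^{\pm j}-1)e_{t,j}$ lies in $A_wG$.
\end{proof}

\begin{definition} \label{D:weight}
A \textit{weight} is a function $\cW:T\to\bZ_{>0}$. We set
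\[
D_{\cW}(\fa):=\prod_{t\in T}(\bN\fa_t)^{\cW(t)}\qquad(\fa\in\cI),
\]
and $D_{\cW}(K_h/K):=D_{\cW}(\ff)$ if $h$ has type $\ff$.

Let $\cM$ be any non-zero ideal of $O_K$, and let $\fF_{\cM}$ be the
set of elements of $\fF$ prime to $\cM$. For a subset $\fc$ of $\cI$,
put
\[
\kappa_{\cW}(\fc,X;\cM):=
|\{\ff\in\fF_{\cM}\cap\fc\mid D_{\cW}(\ff)\leq X\}|.
\]
Let $N_{\cW}(c,X;\cM)$ count the tame $G$-extensions of class $c$ that
are unramified at the primes dividing $\cM$ and satisfy
$D_{\cW}(K_h/K)\leq X$.
\end{definition}

These are the counting functions of \cite[Section 3]{Ag}. The map
$t\mapsto t(e^{2\pi i/|t|})$ identifies $S$ with the set
$G(-1)\setminus\{1\}$ used there; our $T$ is there called $T'$, and
the type of $h$ is called $\co(f)$.

If $c=(O_{h_0})$ and $h_0$ has type $\ff_0$, then Proposition
\ref{P:fibre} gives
\begin{equation} \label{E:count}
N_{\cW}(c,X;\cM)=|U|\cdot\kappa_{\cW}(\ff_0\cP,X;\cM).
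\end{equation}
Note that $\ff_0$ need not be prime to $\cM$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The growth of $\kappa_{\cW}(\fc,X;\cM)$} \label{S:asymp}

Weber's theorem, which is proved by counting lattice points, states
that the number of integral ideals of norm at most $Y$ in a ray class
of a number field is asymptotic to $bY$, where $b>0$ depends only on
the field and the modulus \cite[Chapter VI, \S3, Theorem 3]{La}. For
the field $K(t)$ and the modulus $|t|^2$, we write $b=\rho_t/n_t$,
where $n_t$ is the ray class number. Thus $\rho_t$ is the density of
the integral ideals of $K(t)$ prime to $|t|$.

\begin{lemma} \label{L:tuples}
Let $E\subseteq T$ have $k\geq1$ elements, and for each $t\in E$ let
$\fc_t$ be a ray class of $K(t)$ modulo $|t|^2$. The number of tuples
$(\fb_t)_{t\in E}$ of integral ideals with $\fb_t\in\fc_t$ and
$\prod_t\bN\fb_t\leq Y$ is asymptotic to
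\[
\Bigl(\prod_{t\in E}\frac{\rho_t}{n_t}\Bigr)
\frac{Y(\log Y)^{k-1}}{(k-1)!}.
\]
\end{lemma}

\begin{proof}
The case $k=1$ is Weber's theorem. For $k>1$, remove one index from
$E$, and let $a_n$ be the number of shortened tuples whose norms have
product $n$. By induction, $\sum_{n\leq Y}a_n\sim aY(\log Y)^{k-2}$
with $a$ as in the statement. Partial summation then gives
$\sum_{n\leq Y}a_n/n\sim a(\log Y)^{k-1}/(k-1)$. For any
$\varepsilon>0$, the number of choices for the remaining ideal is
$(b+O(\varepsilon))Y/n+O_\varepsilon(1)$, where $b$ is Weber's
constant. So the total is
\[
(b+O(\varepsilon))\,Y\sum_{n\leq Y}\frac{a_n}{n}
+O_\varepsilon\bigl(Y(\log Y)^{k-2}\bigr).
\]
As $\varepsilon$ is arbitrary, this is asymptotic to
$abY(\log Y)^{k-1}/(k-1)$.
\end{proof}

Fix $\cW$ and $\cM$. Let $\alpha$ be the least value of $\cW$, and let
$T_0\subseteq T$ be the set on which it is attained. Put
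\[
d:=|T_0|,\qquad\rho:=\prod_{t\in T_0}\rho_t,\qquad
\|\fa\|:=D_{\cW}(\fa)^{1/\alpha}.
\]
Let $\fB$ be the monoid of integral $\fb\in\cI$ such that $\fb_t=(1)$
for $t\notin T_0$. With $\fp$ denoting a prime of $\cI$, set
\[
\gamma:=\prod_v\Biggl[
\Bigl(1+\sum_{\fp\mid v,\ \fp\in\fF_{\cM}}\|\fp\|^{-1}\Bigr)
\prod_{\fp\mid v,\ \fp\in\fB}\bigl(1-\|\fp\|^{-1}\bigr)\Biggr].
\]

\begin{proposition} \label{P:kappa}
The product $\gamma$ converges to a positive number. Suppose either
that $\cH=\cI$, or that $\cH=\cP$ and $\cW$ is constant. Then, for
each coset $\fc$ of $\cH$ in $\cI$, we have
\[
\kappa_{\cW}(\fc,Y^\alpha;\cM)\sim
\frac{\rho\gamma}{[\cI:\cH]\,(d-1)!}\cdot Y(\log Y)^{d-1}
\qquad(Y\to\infty).
\]
\end{proposition}

\begin{proof}
Let $B(\fc,Y)$ be the number of $\fb\in\fB\cap\fc$ with
$\|\fb\|\leq Y$. In both cases, the product of the ray class groups
indexed by $T_0$ surjects onto $\cI/\cH$; in the second case this is
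Lemma \ref{L:ray}. So Lemma \ref{L:tuples} gives, for every $\fc$,
\begin{equation} \label{E:B}
B(\fc,Y)\sim\frac{\rho}{[\cI:\cH]\,(d-1)!}\cdot Y(\log Y)^{d-1}.
\end{equation}

We work with formal series in symbols $[\fa]$, where $\fa\in\cI$ is
integral and $[\fa][\fa']=[\fa\fa']$. Define integers $g(\fa)$ by
\begin{equation} \label{E:g}
\sum_{\fa}g(\fa)[\fa]=\prod_v\Biggl[
\Bigl(1+\sum_{\fp\mid v,\ \fp\in\fF_{\cM}}[\fp]\Bigr)
\prod_{\fp\mid v,\ \fp\in\fB}\bigl(1-[\fp]\bigr)\Biggr].
\end{equation}
By unique factorisation, the product of this series with
$\sum_{\fb\in\fB}[\fb]$ is $\sum_{\ff\in\fF_{\cM}}[\ff]$. Hence
\begin{equation} \label{E:conv}
\kappa_{\cW}(\fc,Y^\alpha;\cM)=
\sum_{\fa}g(\fa)\,B(\fa^{-1}\fc,\,Y/\|\fa\|).
\end{equation}

Expand the factor at $v$ in \eqref{E:g}. The number of terms is
bounded independently of $v$. Each non-constant term $\pm[\fa]$ has
$D_{\cW}(\fa)=(\bN v)^n$ for an integer $n\geq\alpha$, with equality
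only if $\fa$ is a prime of $\fB$ of degree one over $K$. If
$v\nmid\cM$, such a prime occurs once with each sign, and cancels. The
remaining non-constant terms have $\|\fa\|\geq(\bN v)^{1+1/\alpha}$.
As $\sum_v(\bN v)^{-1-1/\alpha}$ converges, we conclude that
\[
\sum_{\fa}\frac{|g(\fa)|}{\|\fa\|}<\infty,\qquad
\sum_{\fa}\frac{g(\fa)}{\|\fa\|}=\gamma.
\]
Moreover $\gamma>0$, since it is an absolutely convergent product of
positive factors.

Now divide \eqref{E:conv} by $Y(\log Y)^{d-1}$. By \eqref{E:B}, and
since $B(\,\cdot\,,Z)=0$ for $Z<1$, the term indexed by $\fa$ is
$O(|g(\fa)|/\|\fa\|)$, uniformly in $\fa$ and in $Y\geq2$. As
$Y\to\infty$, it tends to $g(\fa)/\|\fa\|$ times the constant in
\eqref{E:B}. The result follows by dominated convergence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equidistribution theorem} \label{S:equi}

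Let $\Cl'_{\cM}$ be the product over $t\in T$ of the ray class groups
of $K(t)$ modulo $\cM$; its elements are subsets of $\cI$. Condition
(b) below is the hypothesis of \cite[Theorem 8.1]{Ag}. Under condition
(a), the ideal $\cM$ is arbitrary.

\begin{theorem} \label{T:main}
Suppose that one of the following conditions holds.
\smallskip

(a) The weight $\cW$ is constant.
\smallskip

(b) The ideal $\cM$ is divisible by $|G|$ and by $\exp(G)^2$, and
$\kappa_{\cW}(\fc_1,X;\cM)\sim\kappa_{\cW}(\fc_2,X;\cM)$ for all
$\fc_1,\fc_2\in\Cl'_{\cM}$.
\smallskip

Then for every $c\in\cR(O_KG)$ we have, as $X\to\infty$,
\begin{align*}
N_{\cW}(c,X;\cM)&\sim\frac{|U|}{[\cI:\cP]}\cdot
\kappa_{\cW}(\cI,X;\cM)\\
&\sim\frac{|U|\,\rho\,\gamma}{[\cI:\cP]\,\alpha^{d-1}\,(d-1)!}\cdot
X^{1/\alpha}(\log X)^{d-1}.
\end{align*}
The leading constant is positive, and is independent of $c$.
\end{theorem}

\begin{proof}
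By \eqref{E:count}, the first relation will follow if the functions
$\kappa_{\cW}(\fc,X;\cM)$ for $\fc\in\cI/\cP$ are asymptotic to one
another. In case (a), this is Proposition \ref{P:kappa} with
$\cH=\cP$. In case (b), the group $\Cl'_{\cM}$ surjects onto
$\cI/\cQ$, and hence onto $\cI/\cP$ by Lemma \ref{L:ray}. So the
elements prime to $\cM$ in each coset of $\cP$ make up the same number
of classes of $\Cl'_{\cM}$, and the hypothesis applies. The second
relation is Proposition \ref{P:kappa} with $\cH=\cI$ and
$Y=X^{1/\alpha}$.
\end{proof}

\begin{example}
Take $\cW(t)=|G|(1-1/|t|)$ and $\cM=O_K$. Lemma \ref{L:type} and the
formula for a tame discriminant give
\[
\disc(K_h/\bQ)=\disc(K/\bQ)^{|G|}D_{\cW}(K_h/K).
\]
If $G$ is an elementary abelian $l$-group, then $\cW$ has the constant
value $\phi(|G|)$. We obtain Theorem \ref{T:A}, with $d=|T|$. \qed
\end{example}

\begin{example}
Take $\cW=1$, so that $D_{\cW}(K_h/K)$ is the norm of the product of
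the ramified primes. The choice $\cM=|G|O_K$ gives Theorem \ref{T:B},
with $d=|T|$. The choice $\cM=O_K$ gives the corresponding statement
for all tame $G$-extensions of $K$. \qed
\end{example}

\begin{remark}
Let us translate case (b) into the notation of \cite{Ag}. The group
$U$ is there called $\Ker(\psi)$. An idele which is trivial at the
places dividing $\cM$ lies in the group $\cP_\theta$ of \cite{Ag}
exactly when its content has a generator, and so
$[\cI:\cP]=|\Cl'_{\cM}|/|\Ker(f_{\cM})|$. Also, \eqref{E:g} gives
\[
b_\alpha(\mathbf 1)=\lim_{s\downarrow1/\alpha}(s-1/\alpha)^d
\sum_{\ff\in\fF_{\cM}}D_{\cW}(\ff)^{-s}=\rho\gamma/\alpha^d.
\]
For $\fc\in\Cl'_{\cM}$, the theorem therefore reads
\begin{align*}
N_{\cW}(c,X;\cM)&\sim|\Ker(\psi)|\cdot|\Ker(f_{\cM})|\cdot
\kappa_{\cW}(\fc,X;\cM)\\
&\sim\frac{\alpha\,|\Ker(\psi)|\,|\Ker(f_{\cM})|\,b_\alpha(\mathbf 1)}
{|\Cl'_{\cM}|\,\Gamma(d)}\cdot X^{1/\alpha}(\log X)^{d-1}.
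\end{align*}
This is \cite[Theorem 8.1]{Ag} with two slips corrected. The first
relation is printed there as an equality, and the factor
$|\Cl'_{\cM}|^{-1}$, which is present in
\cite[Proposition 7.4(c)]{Ag}, is omitted.

As a check, take $K=\bQ$, $|G|=2$, $\cW=1$ and $\cM=8\bZ$, so that
$|\Cl'_{\cM}|=2$. Here $U=1$, $\cP=\cI$, $\rho=1/2$ and
$\gamma=8/\pi^2$. Our constant is $4/\pi^2$, as it should be, since
there is one tame quadratic algebra for each odd squarefree positive
integer. \qed
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting fields} \label{S:field}

We conclude by recovering the result of \cite[Section 9]{Ag}, again
for arbitrary $\cM$.

\begin{proposition}
If $\cW$ is constant, then Theorem \ref{T:main} remains true when only
those $K_h$ that are fields are counted.
\end{proposition}

\begin{proof}
Let $h$ have type $\ff$. If $K_h$ is not a field, then
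$h(\Omega)\neq G$, so some $t\in T$ has image not contained in
$h(\Omega)$. By \eqref{E:inertia}, this forces $\ff_t=(1)$. The number
of $\ff\in\fF$ with $\ff_t=(1)$ and $\|\ff\|\leq Y$ is
$o(Y(\log Y)^{d-1})$: this is trivial if $d=1$, and otherwise follows
from Lemma \ref{L:tuples} with $E=T\setminus\{t\}$. By Proposition
\ref{P:fibre}, each such $\ff$ accounts for at most $|U|$ extensions
of class $c$. These extensions therefore do not affect the main term.
\end{proof}

\end{document}
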